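\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbf{R}}
\def\1{\mathbf{1}}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ep{\epsilon}
\def\si{\sigma}
\def\la{\lambda}

\newcommand{\Pf}{\par\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{THE VOTER MODEL WITH AGING: HEAVY-TAILED WAITING TIMES,
POWER LAW ORDERING AND FREEZING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the voter model with aging, a voter that has kept its opinion for a
time $a$ copies a neighbour at rate $b/(1+a)$. The model has been
predicted to order by a power law on complete and on random graphs. For
every initial bias, the minority density is shown to decay like $t^{-b}$
in the mean field limit. It decays with an exponent arbitrarily close to
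$b$ on graphs of large logarithmic degree and on good expanders of
bounded degree. On sparse Erd\H{o}s--R\'enyi graphs the prediction is
shown to be false. For $b\le 1$ the finite graphs on which consensus is
certain are characterized.
\end{abstract}

\paragraph{Running Head:} Ordering in the voter model with aging.

\section{Introduction}\label{sec1}

Let $G=(V,E)$ be a graph with $N$ vertices, none of them isolated. Each
vertex $x$ carries an opinion $\si_x(t)\in\{-,+\}$ and an age $A_x(t)$,
which is the time since its last change of opinion. Given a
non-increasing function $p$, let $x$ change its opinion at rate
\[
p(A_x)\times(\mbox{fraction of neighbours of $x$ that disagree with $x$}).
\]
At time zero all ages vanish and the opinions are independent, each being
$-$ with probability $\theta\in(0,1)$. This process is called the voter
model with aging. The first time $T$ at which all opinions agree is the
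consensus time. The main example is
\begin{equation}
\label{rate}
p(a)=\frac{b}{1+a},\qquad b>0.
\end{equation}
A constant $p$ gives the classical voter model \cite{HL}, in which the
probability of each opinion at a vertex does not change with time, and
$T$ is finite on every connected graph. Age dependent rates were
introduced in \cite{STS} and \cite{FES} as a model of inertia and of
bursts in human activity, and have been much studied in statistical
physics (see \cite{AFRS}, \cite{APT}, \cite{PKT}, \cite{BPGT}). On the
basis of simulations, \cite{FES} predicted that rates decaying like $b/a$
make the system order on complete, Erd\H{o}s--R\'enyi and scale-free
graphs. That is, in the limit of large $N$ the density of discordant edges
(those whose ends disagree) should tend to zero like a power of $t$. For
the complete graph, the exponent $b$ was derived in \cite{PKT} and
\cite{BPGT} from approximations valid near consensus. The latter paper
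uses the continuous time form adopted here and arrives at a fractional
differential equation. These calculations do not show that the system ever
comes near consensus, and they do not apply to sparse graphs. We know of
no earlier proof or disproof of ordering. The closest rigorous work
\cite{HD} treats the latent voter model, in which memory has the opposite
effect of making recent converts less active.

We prove the prediction, from any biased start, for complete graphs, for
nearly regular graphs of degree at least a large multiple of $\log N$, and
for random regular graphs of large fixed degree. We disprove it, for all
$\theta$ and $b$, for Erd\H{o}s--R\'enyi graphs of any fixed mean degree
greater than one. The obstruction is that a finite group of voters can
keep its opinion at almost all times, although every voter with a
disagreeing neighbour can flip at any moment. For $b\le 1$, which includes
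the value $b=1$ used for most simulations in \cite{FES}, this is the only
obstruction to consensus on a finite graph.

Our method is to regard each voter as a continuous time random walk
\cite{MW} whose waiting times have a tail index that depends on the
position of the walk. Estimates on the hitting times of its clock show
that the position with the smaller index takes up almost all the time.
Monotonicity then allows us to compare the interacting system with
independent walks. That heavy-tailed clocks can prevent absorption on a
finite graph was shown for the contact process in \cite{FGS}. The cohesive
sets that we use come from \cite{Mo}. They are also what blocks the zero
temperature Ising dynamics on sparse random graphs \cite{Ha}. Our use of
expansion is similar to that in the study of majority dynamics \cite{MNT}.

Section 2 contains the comparison principle and the estimates for one
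walk. In Section 3 we analyze the mean field limit. Section 4, which does
not depend on Section 3, deals with freezing. In Section 5 we obtain the
main result on ordering on finite graphs.

We shall use the following notations. The letters $P$ and $E$ stand for
probability and expectation, and $c,C$ for positive constants that may
change from line to line. We write $\Lambda(a)=\int_0^ap(s)\,ds$,
$w_\mu(t)=(1+t)^{-\mu}$ and $f*g(t)=\int_0^tf(s)g(t-s)\,ds$. Splitting the
integral at $t/2$ gives
\begin{equation}
\label{conv}
w_\mu*w_\nu\le Cw_{\mu+\nu-1}\quad(0<\mu,\nu<1),\qquad
w_\mu*w_\nu\le Cw_\nu\quad(\mu>1,\ 0<\nu\le\mu).
\end{equation}
For a $d$-regular graph, $\la(G)$ is the norm of the operator of averaging
over neighbours, restricted to functions of mean zero. The function $p$ is
always continuous, positive and non-increasing, with
$\Lambda(\infty)=\infty$. Except in Proposition \ref{compare} and Theorem
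\ref{meanfield}, it is given by \eqref{rate}.

\section{A voter as a random walk with position dependent waiting
times}\label{sec2}

The state of a voter is the pair $z=(\si,a)$ of its opinion and its age.
We order the states by signed age: if $a<a'$, then
\[
(-,a')\prec(-,a)\prec(+,a)\prec(+,a'),
\]
and every state with opinion $-$ is below every state with opinion $+$.

Let $\Pi$ be a Poisson process of points $(t,u,v)$ in
$\R_+\times(0,p(0))\times(0,1)$ with Lebesgue intensity. Let $q(t)$ be a
function with values in $[0,1]$, called the input. A point $(t,u,v)$
proposes the opinion $-$ if $v<q(t)$, and $+$ otherwise. The proposal is
accepted if $u\le p(A(t-))$. If it is accepted and differs from the
current opinion, then the opinion flips and the age is reset to zero. We
call the resulting process $(\si(t),A(t))$ the walk with input $q$, or the
$q$-walk.

The voter model is constructed from independent copies $\Pi_x$ of $\Pi$.
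The state $z_x=(\si_x,A_x)$ is the walk driven by $\Pi_x$ with input
$q_x(t-)$, where $q_x(t)$ is the fraction of neighbours of $x$ with
opinion $-$.

\begin{prop}
\label{compare}
Let $z,z'$ be driven by the same $\Pi$, with possibly random inputs
$q,q'$. If $z(s)\preceq z'(s)$ and $q\ge q'$ at the times of the points of
$\Pi$ in $(s,t]$, then $z(t)\preceq z'(t)$.
\end{prop}

\Pf The order is clearly preserved between points. At a point, if $-$ is
proposed to $z'$, then it is also proposed to $z$. If both opinions are
$+$, then $z$ is the younger, so a flip of $z'$ forces a flip of $z$. If
both are $-$, then in the same way a flip of $z$ forces a flip of $z'$. If
the opinions differ, then at most one walk flips, and it moves to $(+,0)$
or $(-,0)$, which keeps the order. \qed

For a constant input $q$, the opinion is a continuous time random walk on
two points. Its waiting times are independent, with tail $e^{-q\Lambda}$
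at the position $+$ and $e^{-(1-q)\Lambda}$ at the position $-$. If the
clock $V_n$ is the sum of the first $n$ waiting times, then
$\si(t)=(-1)^{Z(t)}\si(0)$, where $Z(t)=\max\{n:V_n\le t\}$ is the inverse
of the clock. Under \eqref{rate} the two tails are $w_\al$ and $w_\be$,
with
\[
\al=bq,\qquad \be=b(1-q).
\]

\begin{prop}
\label{onewalk}
Let $0<q\le1/2$ and $\al<1$. Let $\xi=(\si,A)$ be the $q$-walk started
from $(+,0)$.

(i) The intensity $h(t)$ of its flips from $+$ to $-$ satisfies
$h\le w_{1-\al}$.

(ii) If $0<\gamma<1-\al$, then
$E[(1+A(t))^{-\gamma};\si(t)=+]\le Cw_\gamma(t)$.

(iii) If $0<\de<\min(1,\be)-\al$, then
$P(\xi(t)\prec(+,a))\le C(1+a)^\de w_\de(t)$ for all $a\ge0$. The same
holds for a walk started from any state $\succeq(-,a_0)$, with $C$
depending on $a_0$.

(iv) If $q=1/2$, there is $c>0$ such that, for all $s\ge1$, the walk
started at time $s$ from $(-,s)$ is in a state $\succeq(+,cs)$ at time
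$2s$ with probability at least $c$.
\end{prop}

\Pf (i) We first show that $h$ is non-increasing. (For ordinary renewal
processes with decreasing hazard rate this is a result of \cite{Br}.) The
waiting time densities $f_+=\al w_{1+\al}$ and $f_-=\be w_{1+\be}$ are
completely monotone, and $h=f_++f_+*f_-*h$. For the Laplace transforms
this gives
\[
1/\hat h=(1/\hat f_+-1)+(1-\hat f_-).
\]
A non-zero function is a Stieltjes function if and only if its reciprocal
is a complete Bernstein function \cite[Theorem 7.3]{SSV}. Thus
$1/\hat f_+$ is a complete Bernstein function equal to $1$ at the origin,
and so the first bracket is a complete Bernstein function. So is the
second, since it has the form $\int s(s+r)^{-1}\mu(dr)$ in the Laplace
variable $s$, with a probability measure $\mu$. Hence $\hat h$ is a
Stieltjes function vanishing at infinity. Therefore $h$ is completely
monotone, and in particular non-increasing.

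It follows that $th(t)$ is at most the expected number of flips to $-$ up
to time $t$. That number is bounded by the number of waiting times at $+$
that precede the first one exceeding $t$, whose mean is $(1+t)^\al-1$.
Finally $(1+t)^\al-1\le t(1+t)^{\al-1}$.

(ii) The intensity of flips to $+$ is $k=h*f_-\le Cw_{1-\al}$, by
\eqref{conv}. The expectation in question equals
$w_{\gamma+\al}+k*w_{\gamma+\al}$, which is at most $Cw_\gamma$ by
\eqref{conv}.

(iii) We have $P(\si(t)=-)=h*w_\be\le w_{1-\al}*w_{\al+\de}\le Cw_\de$.
The probability that $\si(t)=+$ and $A(t)<a$ is bounded by (ii) with
$\gamma=\de$ and Markov's inequality. From $(-,a_0)$, the first waiting
time has tail at most $Cw_\be$ and density at most $Cw_{1+\be}$, so
\eqref{conv} gives the same bound. Higher initial states are covered by
Proposition \ref{compare}.

(iv) The walk from $(+,0)$ dominates the walk from $(-,0)$, which has the
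law of its mirror image. So $P(\si(t)=+)\ge1/2$. By (ii),
$P(\si(t)=+,A(t)<ct)\le1/4$ for small $c$ and large $t$. For bounded $t$,
the probability of no flip is bounded below. Hence
$\inf_tP(\xi(t)\succeq(+,ct))>0$. It remains to note that the walk started
at time $s\ge 1$ from $(-,s)$ flips before time $3s/2$ with probability at
least $1-(4/5)^\al$. \qed

\section{The mean field limit and the power law}\label{sec3}

When all degrees are large, the input of a voter should be close to the
probability of the opinion $-$. This leads to a walk that serves as its
own input. In the next theorem $p$ is general.

\begin{theorem}
\label{meanfield}
There is a unique function $\rho$ such that the $\rho$-walk $\zeta$,
started at age zero with opinion $-$ with probability $\theta$, has
opinion $-$ at each time $t$ with probability $\rho(t)$. On a graph of
minimal degree $d$,
\[
|P(\si_x(t)=-)-\rho(t)|\le e^{p(0)t}/\sqrt d .
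\]
If $p$ is not constant and $\theta<1/2$, then $\rho\le\theta$ and
$\rho(t)\to0$ as $t\to\infty$.
\end{theorem}

\Pf Let $\Gamma q(t)$ be the probability that the $q$-walk, with this
initial law, has opinion $-$ at time $t$. Two walks driven by the same
$\Pi$ can separate only at a point whose mark $v$ lies between their
inputs. Hence
\begin{equation}
\label{lip}
P(\mbox{the $q$-walk and the $q'$-walk separate by time }t)
\le p(0)\int_0^tE|q-q'|\,ds .
\end{equation}
So the Picard iterations of $\Gamma$ converge to a unique fixed point
$\rho$, which is continuous.

Let $\zeta_x$ be the $\rho$-walk driven by $\Pi_x$ and started from
$z_x(0)$. Let $e(t)$ be the maximum over $x$ of the probability that $z_x$
and $\zeta_x$ separate by time $t$. As the $\zeta_x$ are independent,
$E|q_x(s)-\rho(s)|\le e(s)+d^{-1/2}$. Now \eqref{lip} and Gronwall's lemma
give $e(t)\le e^{p(0)t}/\sqrt d$.

Let $\theta<1/2$. To see that $\rho\le\theta$ we use the argument of Moore
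and Shannon \cite{MS}. Take the constant input $\theta$ and condition on
the times and the marks $u$ of the points of $\Pi$. The opinion at time
$t$ is then a function of finitely many independent signs, namely the
initial opinion and the proposals, each equal to $-$ with probability
$\theta$. This function is odd, and it is non-decreasing by the proof of
Proposition \ref{compare}. The probability $g(\theta)$ that it equals $-$
satisfies $g(1/2)=1/2$. By the Efron--Stein inequality and Russo's
formula, $g(1-g)\le\theta(1-\theta)g'$. Thus
$\log\frac g{1-g}-\log\frac\theta{1-\theta}$ is non-decreasing, and
$g(\theta)\le\theta$. So $\Gamma\theta\le\theta$. Since $\Gamma$ is
monotone, iteration gives $\rho\le\theta$.

Suppose that $\bar q=\limsup\rho(t)$ is positive, and take
$q\in(\bar q,1/2)$. From some time on, $\zeta$ dominates a $q$-walk. Put
$\tau(y)=\int_0^\infty e^{-y\Lambda(a)}\,da$.

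Assume first that $\tau(q)=\infty$. Let $U$ be the renewal measure of the
flips of the $q$-walk to $-$. The time between two such flips has infinite
mean and tail at least $e^{-q\Lambda}$, so that
$\int_0^te^{-q\Lambda(t-s)}U(ds)\le1$. For any $K$, the probability that
the $q$-walk has opinion $-$ at time $t$ is therefore at most
\[
o(1)+U([t-K,t])+e^{-(1-2q)\Lambda(K)} .
\]
By Blackwell's theorem this probability tends to zero, which contradicts
$\bar q>0$.

Thus $\tau(q)<\infty$ for all $q>\bar q$, and the key renewal theorem
gives $\bar q\le\tau(1-q)/(\tau(q)+\tau(1-q))$. Letting
$q\downarrow\bar q$ we get
$\bar q\,\tau(\bar q)\le(1-\bar q)\,\tau(1-\bar q)<\infty$. But
\[
y\,\tau(y)=\int_0^\infty\frac{e^{-u}\,du}{p(\Lambda^{-1}(u/y))}
\]
is strictly decreasing in $y$ where it is finite, because $p$ is
non-increasing and not constant. This contradicts $\bar q<1/2$. \qed

\begin{remark}
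For $\theta=1/2$, symmetry and uniqueness give $\rho\equiv1/2$. So on
graphs of growing degree some bias is necessary for ordering when
$N\to\infty$ before $t\to\infty$.
\end{remark}

From now on $p$ is given by \eqref{rate}.

\begin{theorem}
\label{powerlaw}
For all $b>0$ and $\theta\in(0,1/2)$, the function $t^b\rho(t)$ has a
finite positive limit as $t\to\infty$.
\end{theorem}

\Pf Since $\rho\to0$, the walk $\zeta=(\si,A)$ eventually dominates a
$q$-walk with small $q$. By Proposition \ref{onewalk} (iii),
$\rho\le Cw_\de$ for some $\de>0$. Consequently
\[
R(s,t)=\exp\int_0^{t-s}p(a)\rho(s+a)\,da
\]
lies between $1$ and a constant. A waiting time at $-$ that begins at time
$s$ lasts beyond time $t$ with probability $w_b(t-s)R(s,t)$. Denote by $J$
and $I$ the intensities of the flips of $\zeta$ to $-$ and to $+$. Then
\begin{equation}
\label{memory}
\rho(t)=\theta w_b(t)R(0,t)+\int_0^tJ(s)w_b(t-s)R(s,t)\,ds .
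\end{equation}
Moreover $J=\rho H$, where $H(t)=E[p(A(t));\si(t)=+]$. Decomposing
according to the last flip gives
\[
I\le C(w_{1+b}+J*w_{1+b}),\qquad H\le b(w_1+I*w_1).
\]
By \eqref{conv}, $H\le C(w_1+J*w_1)$.

Put $J^*(t)=\sup_{s\le t}J(s)/w_{1+\de/2}(s)$. By \eqref{conv} again,
$H(t)\le C(1+J^*(t))w_1(t)$, and so
\[
J(t)/w_{1+\de/2}(t)\le Cw_{\de/2}(t)(1+J^*(t)).
\]
As $w_{\de/2}\to0$, the function $J^*$ is bounded. Hence $J$ is integrable
and $J\le C\rho w_1$.

Now put $\rho^*(t)=\sup_{s\le t}\rho(s)/w_b(s)$. The part of the integral
in \eqref{memory} with $s\le t/2$ is at most $Cw_b(t)$. The part with
$s\ge t/2$ is at most
\[
C\rho^*(t)w_{1+b}(t)\int_0^tw_b(s)\,ds=o(1)\rho^*(t)w_b(t).
\]
So $\rho^*$ is bounded, and the second part is $o(w_b(t))$. Dominated
convergence in the first part yields
\[
\lim_{t\to\infty}t^b\rho(t)
=\theta R(0,\infty)+\int_0^\infty J(s)R(s,\infty)\,ds\in[\theta,\infty).
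\]
\qed

\section{Cohesive sets and freezing}\label{sec4}

For a non-empty set $S\subset V$ and $x\in S$, let $e_x(S)$ be the
fraction of neighbours of $x$ that lie outside $S$, and let
$e(S)=\max_{x\in S}e_x(S)$. We call $S$ cohesive if $e(S)<1/2$.

We say that a cohesive set $S$ holds the opinion $+$ from time $s$ on if
two conditions are met. First, at no time $t\ge s$ do both ends of an edge
inside $S$ have opinion $-$. Second, each $x\in S$ has opinion $+$ on a
set of times of asymptotic density one. In particular, such a set contains
the opinion $+$ at all times $t\ge s$. Holding the opinion $-$ is defined
symmetrically.

\begin{theorem}
\label{freeze}
Let $0<q<\min(1/2,1/(2b))$, and let $S$ be a set of $n$ vertices with
$e(S)\le q$. Suppose that all vertices of $S$ have the same opinion at
time $s$. Then $S$ holds this opinion from time $s$ on, on an event of
probability at least
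\[
\tfrac12(Cn)^{-C\sum_{x\in S}e_x(S)},\qquad C=C(b,q).
\]
This event depends only on the processes $\Pi_x$, $x\in S$, after time
$s$, and on auxiliary independent variables. So for disjoint sets these
events can be taken independent.
\end{theorem}

\Pf We may take $s=0$, the common opinion to be $+$, and the initial ages
to be arbitrary. Fix a large $a$. Let $E_1$ be the event that for no
$x\in S$ does $\Pi_x$ have a point with $t\le a$, $u\le p(t)$ and
$v<e_x(S)$. Its probability is $(1+a)^{-b\sum e_x(S)}$. On $E_1$ no vertex
of $S$ flips up to time $a$.

For $x\in S$, let $\xi_x$ be the $q$-walk from $(+,0)$ that is driven by
an independent copy of $\Pi_x$ up to time $a$, and by $\Pi_x$ afterwards.
These walks are independent of each other and of $E_1$. On $E_1$ we have
$z_x(a)\succeq(+,a)\succeq\xi_x(a)$.

Call a point $(t,u,v)$ of $\Pi_x$ with $t>a$ a collision if
$\xi_x(t-)=(+,r)$ with $u\le p(r)$, and $\xi_y(t-)$ has opinion $-$ for
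some neighbour $y\in S$ of $x$. Let $E_2$ be the event that all the
$\xi_x(a)$ have opinion $+$ and that there are no collisions. On $E_2$,
two adjacent walks never have opinion $-$ together after time $a$, because
the later of their two flips would be a collision.

On $E_1\cap E_2$ we have $z_x\succeq\xi_x$ for all $x\in S$ from time $a$
on. This follows by induction over the Poisson points. Consider a point of
$\Pi_x$. If $\xi_y$ has opinion $+$ for all neighbours $y\in S$ of $x$,
then $q_x\le q$ and Proposition \ref{compare} applies. Otherwise
$\xi_x=(+,r)$ with $u>p(r)$, so that neither $\xi_x$ nor $z_x$ changes.

By Proposition \ref{onewalk} (iii), the expected time that $\xi_x$ spends
at $-$ up to time $t$ is $O(t^{1-\de})$ for some $\de>0$. The
Borel--Cantelli lemma along $t=2^k$ shows that this time is $o(t)$ almost
surely. So $S$ holds the opinion $+$ on $E_1\cap E_2$, and it remains to
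bound $P(E_2)$ from below.

Our assumption on $q$ means that $\al<\be$ and $\al<1/2$. We can therefore
choose $\gamma$ with $\al<\gamma<\min(\be,1-\al)$. Suppose that all the
walks have opinion $+$ at time $a$, and that the first collision occurs at
time $t$ and involves $x$ and $y$ as above. Let $r\in(a,t)$ be the time of
the last flip of $\xi_y$, and let $\ell$ be the length of the waiting time
that begins then. As there is no earlier collision, $\xi_x$ has opinion
$+$ throughout $[r,t)$. Hence, if $A$ is the age of $\xi_x$ at time $r$,
then $\Pi_x$ has a point in $(r,r+\ell]$ with $u\le p(A)$. Given the path
of $\xi_y$, the probability of this is at most
\[
E[\min(1,\ell p(A));+]\le(b\ell)^\gamma E[(1+A)^{-\gamma};+]
\le C\ell^\gamma w_\gamma(r),
\]
by Proposition \ref{onewalk} (ii). Here the expectations are restricted to
the event that $\xi_x(r)$ has opinion $+$. Since $\gamma<\be$, we have
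$E\ell^\gamma<\infty$. Summing over the flips of $\xi_y$ and over the
pairs $x,y$, and using Proposition \ref{onewalk} (i), we get
\[
1-P(E_2)\le Cnw_\de(a)+Cn^2\int_a^\infty w_{1-\al}(r)w_\gamma(r)\,dr
\le Cnw_\de(a)+Cn^2w_{\gamma-\al}(a).
\]
This is at most $1/2$ for $a=(Cn)^C$ with $C$ large. \qed

As a first consequence, the predicted ordering fails on sparse random
graphs.

\begin{theorem}
\label{ER}
Let $b>0$, $\theta\in(0,1)$ and $d>1$. Consider the model on the giant
component of the Erd\H{o}s--R\'enyi graph $G(N,d/N)$. There is $c>0$ such
that, with probability tending to one as $N\to\infty$, there are at least
$cN$ discordant edges at every time $t\ge0$. In particular $T=\infty$.
\end{theorem}

\Pf Take an integer $k$ with $k+1>\max(2,2b)$. Consider the rooted tree in
which the root has two children, and each of these has $k$ children that
are leaves. Call a copy of this tree pendant if it is joined to the rest
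of the graph by a single edge, attached at its root. The giant component
converges locally in probability to the Poisson Galton--Watson tree
conditioned to survive \cite[Chapter 2]{vdH}. So, with probability tending
to one, it contains at least $c_1N$ pendant copies, and these are
disjoint.

In a pendant copy, each child of the root forms with its leaves a set $S$
with $e(S)=1/(k+1)$. By Theorem \ref{freeze}, with probability at least
$c_2>0$ these two sets start with opposite opinions and hold them forever.
This happens independently for different copies. Such a copy contains a
discordant edge at all times, and the law of large numbers completes the
proof. \qed

\begin{remark}
The constant $c$ given by this proof is exponentially small in $d$. The
theorem is therefore compatible with the decay seen in \cite{FES} on
graphs of a few thousand vertices. It does exclude the conclusion drawn
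there about the limit $N\to\infty$.
\end{remark}

For $b\le1$, Theorem \ref{freeze} applies to all cohesive sets, and it has
a converse.

\begin{theorem}
\label{criterion}
Let $b\le1$ and let $G$ be connected. Almost surely, either consensus is
reached, or from some time on two disjoint cohesive sets hold opposite
opinions. Consequently $P(T<\infty)=1$ if and only if $G$ does not contain
two disjoint cohesive sets.
\end{theorem}

\Pf In this proof the constants may depend on $G$. We show that, given the
history up to any time $t\ge1$, one of the two alternatives occurs with
probability at least $c>0$. The first claim then follows from L\'evy's
zero-one law, and the second from the first and Theorem \ref{freeze}.

We shall repeatedly keep old vertices fixed, as follows. Suppose that at
time $s\ge1$ the vertices of a set $O$ have ages at least $c_0s$. With
probability at least $e^{-Nb/c_0}$, none of their Poisson processes has a
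point in $[s,2s]$ with $u\le p(c_0s)$. On this event the model agrees on
$[s,2s]$ with the modified model in which the opinions on $O$ are frozen.
The modified model is independent of this event.

{\em Step 1: making all vertices old.} Let $O\ne V$. In the modified model
put $X(r)=\sum_{x\notin O}A_x(r)$, and let $D_x$ be the fraction of
neighbours that disagree with $x$. Since $ap(a)\le b\le1$, the drift of
$X$ is
\[
\sum_{x\notin O}\bigl(1-D_xA_xp(A_x)\bigr)\ge\sum_{x\notin O}(1-D_x)\ge0 .
\]
After the first flip following time $s$, the drift is at least $1/N$.
Indeed, the vertex that flipped last had a disagreeing neighbour just
before its flip, and it now agrees with that neighbour.

If the first flip occurs before time $3s/2$ with probability at least
$1/2$, then $EX(2s)\ge s/(4N)$. Otherwise $EX(2s)\ge EX(3s/2)\ge s/4$.
Since $X(2s)\le2Ns$, in both cases some vertex outside $O$ has age at
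least $cs$ at time $2s$, with probability at least $c$. We start with $O$
empty and repeat this $N$ times. With probability at least $c$, all ages
at time $s=2^Nt$ are at least $cs$.

{\em Step 2: performing one flip.} Suppose that all ages at time $s$ are
at least $c_0s$, and that $D_x\ge1/2$. Take $O=V\setminus\{x\}$ and apply
Propositions \ref{compare} and \ref{onewalk} (iv). With probability at
least $c$, at time $2s$ the opinion of $x$ has changed, all other opinions
are as before, and all ages are at least $cs$.

{\em Step 3: choosing the flips.} First flip, one at a time and for as
long as possible, vertices with opinion $-$ and $D_x\ge1/2$. The remaining
set $S_-$ of vertices with opinion $-$ is empty or cohesive. Then do the
same with the vertices with opinion $+$. This does not affect $S_-$, and
it leaves a set $S_+$ of vertices with opinion $+$ that is empty or
cohesive. At most $2N$ flips are used, so by Step 2 the whole sequence is
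realized with probability at least $c$. If $S_-$ or $S_+$ is empty, then
consensus has been reached. Otherwise, by Theorem \ref{freeze}, both sets
hold their opinions with probability at least $c$. \qed

\begin{remark}
The same condition on $G$ decides whether the zero temperature Ising
dynamics reaches consensus from every state. It holds for complete graphs
and for cycles. It fails for tori of dimension $D\ge2$ and side at least
$4$, since a slab of width two has $e(S)=1/(2D)$. By Theorem \ref{freeze},
on such tori $P(T=\infty)>0$ for all $b<D$.
\end{remark}

\section{Power law ordering on finite graphs}\label{sec5}

We first construct a deterministic input that dominates, at all times, the
empirical input produced by a large group of independent walks.

\begin{prop}
\label{barrier}
Let $\theta<1/2$, $0<q<1/2$, $bq<1$ and $a>0$. There exist $t_0\ge 1$,
$\ep\in(0,q/2]$, $c,C>0$ and an input $Q$, equal to $q$ for $t\ge t_0$,
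with the following property. For $n$ independent $Q$-walks with the
initial law of a voter, with probability at least $1-Ce^{-cn}$,

(i) for all $t\ge0$, the fraction of walks with opinion $-$ is at most
$Q(t)-\ep$;

(ii) for all $t\ge t_0$, the fraction of walks in states $\prec(+,a)$ is
at most $q/2$.
\end{prop}

\Pf By Proposition \ref{onewalk} (iii) there is $a_1$ such that the
$q$-walk from $(+,0)$ is below $(+,a+1)$ with probability at most $q/16$
at each time $t\ge a_1$. For the walk $\zeta$ of Theorem \ref{meanfield},
\[
P(\zeta(t)\prec(+,a_1))\le\rho(t-a_1)+b\int_{t-a_1}^t\rho(s)\,ds\to0 .
\]
Choose an integer $t_0\ge1$ at which this probability is at most $q/16$.
Define $\ep$ by $2\ep e^{2bt_0}=q/16$, and put
\[
Q(t)=\rho(t)+4\ep e^{2bt},\qquad t<t_0 .
\]
By \eqref{lip}, the $Q$-walk $\xi$ separates from $\zeta$ by a time
$t\le t_0$ with probability at most $2\ep e^{2bt}$. Hence $\xi(t)$ has
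opinion $-$ with probability at most $Q(t)-2\ep$ for $t<t_0$, and
$P(\xi(t_0)\prec(+,a_1))\le q/8$.

Divide $[0,t_0)$ into finitely many intervals of length at most
$\ep/(4b)$, on each of which $Q$ varies by at most $\ep/4$. A walk can
have opinion $-$ somewhere in such an interval only if it has this opinion
at the left end, or has a Poisson point in the interval. Hoeffding's
inequality, applied to each interval, gives (i) for $t<t_0$.

If $\xi(t_0)\succeq(+,a_1)$, then after $t_0$ the walk $\xi$ dominates a
$q$-walk started from $(+,0)$ at time $t_0-a_1$ (and driven by independent
points before $t_0$). In any case $\xi(t_0)\succeq(-,t_0)$. So for some
$\de>0$ and all integers $k\ge t_0$,
\[
P(\xi(k+1)\prec(+,a+1))\le\min(q/4,Ck^{-\de}).
\]
A walk that is below $(+,a)$ at some time in $[k,k+1]$ is below $(+,a+1)$
at time $k+1$. Therefore (ii) fails with probability at most
\[
\sum_{k\ge t_0}\min\Bigl(e^{-q^2n/8},\ 2^n(Ck^{-\de})^{qn/2}\Bigr),
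\]
which is at most $Ce^{-cn}$ for large $n$. For small $n$ we increase $C$.
Finally, (ii) implies (i) for $t\ge t_0$. \qed

We come to the main theorem. Let $M(t)$ be the set of vertices with
opinion $-$ at time $t$, and let $m(t)=E|M(t)|/N$.

\begin{theorem}
\label{main}
Let $\theta\in(0,1/2)$ and $0<\de<b$. There exist $d_0,\la_0,C>0$,
depending only on $\theta,b,\de$, with the following property. Suppose
that either

(A) all degrees of $G$ lie in $[d,2d]$ for some $d\ge d_0\log N$, or

(B) $G$ is $d$-regular with $d\ge d_0$ and $\la(G)\le\la_0$.

\noindent Then for all $t>0$
\begin{equation}
\label{density}
\theta(1+t)^{-b}\le m(t)\le C(1+t)^{-\de}+CN^{-2},
\end{equation}
and
\begin{equation}
\label{time}
P(M(t)\ne\emptyset)\le CNt^{-\de}+C/N,\qquad
P(T\le t)\le2e^{-\theta N(1+t)^{-b}} .
\end{equation}
Thus, with probability tending to one as $N\to\infty$, the initial
majority wins and $N^{1/b}/\log N\le T\le N^{1/\de}\log N$.
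\end{theorem}

\Pf A vertex keeps its initial opinion up to time $t$ if $\Pi_x$ has no
point $(r,u,v)$ with $r\le t$ and $u\le p(r)$. These events are
independent and have probability $w_b(t)$. This gives the lower bound in
\eqref{density} and the second bound in \eqref{time}. The first bound in
\eqref{time} follows from the upper bound in \eqref{density}, which we now
prove. Put $W(t)=w_\de(t)+N^{-2}$.

{\em Step 1: parameters.} If $b\le1$, choose $q\in(0,1/2)$ with
$\de<b(1-2q)$, and put $\be_0=b(1-q)$ and $a=1$. If $b>1$, fix
$\be_0\in(\max(1,\de),b)$. In both cases $\be_0>\de$, so we can choose
$L\ge2$ with
\[
(4/L)^{\be_0}\le L^{-\de}/8 .
\]
If $b>1$, we then choose $q\in(0,1/2)$ small and $a$ large, so that
\[
bq<1,\qquad b(1-q)\ge\be_0,\qquad
\frac{2(p(a)+bq)}{\be_0-1}\le L^{-\de}/8 .
\]
Call $x$ exposed at time $t$ if more than a fraction $q$ of its neighbours
are in states $\prec(+,a)$. Let $B(s)$ be the set of vertices that are
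exposed at some time $t\ge s$, and let $\mu(s)=E|B(s)|/N$. A vertex
outside $B(s)$ has input at most $q$ at all times after $s$.

{\em Step 2: few vertices are exposed after a fixed time.} Apply
Proposition \ref{barrier} with $q/8$ in place of $q$, so that
$\ep\le q/16$. Let $\xi_x$ be the $Q$-walk driven by $\Pi_x$ and started
from $z_x(0)$. Let $R_0$ be the set of $x$ for which the walks at the
neighbours of $x$ violate (i) or (ii). Then $P(x\in R_0)\le Ce^{-cd}$.
Enlarge $R_0$ to a set $R$ by adding, one at a time and for as long as
possible, vertices with more than a fraction $\ep$ of their neighbours in
the current set.

By induction over the Poisson points, $z_x\succeq\xi_x$ at all times for
all $x\notin R$. Indeed, as long as this holds, (i) shows that the input
of such an $x$ is at most $(Q-\ep)+\ep$. By (ii), for $x\notin R$ and
$t\ge t_0$, at most a fraction $q/16+\ep\le q/8$ of the neighbours of $x$
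are in states $\prec(+,a)$. In particular $B(t_0)\subset R$.

If $d\ge(3/c)\log N$, then $R$ is empty except with probability $CN^{-2}$.
So in case (A), with $d_0$ large,
\begin{equation}
\label{caseA}
\mu(s)\le CN^{-2},\qquad s\ge t_0 .
\end{equation}

In case (B) we claim that $|R|\le\ep N/2$ except with probability
$CN^{-2}$. We may assume that $d<(3/c)\log N$. For $d_0$ large,
$E|R_0|\le\ep N/8$. Changing one walk changes $|R_0|$ by at most $d$, so
McDiarmid's inequality gives
\[
P(|R_0|>\ep N/4)\le e^{-\ep^2N/(32d^2)}\le CN^{-2}.
\]
Suppose that $1\le|R_0|\le\ep N/4$ and that $|R_0|$ further vertices get
added. The resulting set $U$ has size $2|R_0|\le\ep N/2$ and spans more
than $\ep d|U|/2$ edges. On the other hand, any set $U$ spans at most
$(|U|/N+\la(G))\,d|U|/2$ edges. This is a contradiction if
$\la_0\le\ep/2$, and the claim follows.

By regularity, $|M(s)|=\sum_xq_x(s)\le|R|+qN/8$ for $s\ge t_0$. Hence in
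case (B), except with probability $CN^{-2}$,
\begin{equation}
\label{small}
|B(s)\cup M(s)|\le 2|R|+qN/8\le qN/4,\qquad s\ge t_0 .
\end{equation}

{\em Step 3: an inequality for $\mu$.} We show that for $s\ge s_0$, where
$s_0\ge t_0$ does not depend on $G$,
\begin{equation}
\label{ineqmu}
\mu(2s)\le\kappa\,(\mu(s)+m(s))+CW(s),\qquad \kappa=16\la_0^2/q^2 .
\end{equation}
In case (A) this follows from \eqref{caseA}. In case (B), put
$U=B(s)\cup M(s)$. Let $\eta_y$ be the $q$-walk driven by $\Pi_y$ and
started from $(+,0)$ at time $s$. For $y\notin U$ we have
$z_y\succeq\eta_y$ after time $s$. So if $x\in B(2s)$, then either more
than $qd/2$ neighbours of $x$ lie in $U$, or at some time $t\ge2s$ more
than $qd/2$ neighbours $y$ have $\eta_y(t)\prec(+,a)$.

Under \eqref{small}, at a vertex of the first kind the average of $\1_U$
over the neighbours exceeds $|U|/N$ by at least $q/4$. The sum over all
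vertices of the squares of these deviations is at most $\la_0^2|U|$. So
there are at most $\kappa|U|$ vertices of the first kind.

For the second kind we argue as in Proposition \ref{barrier}. By
Proposition \ref{onewalk} (iii), for some $\de_1>0$ the probability that a
given $x$ is of this kind is at most
\[
\sum_{k\ge\lfloor s\rfloor}2^d(Ck^{-\de_1})^{qd/2}
\le\sum_{k\ge\lfloor s\rfloor}k^{-\de_1qd/4}\le Cs^{-\de},
\]
provided that $s_0$ and $d_0$ are large. This proves \eqref{ineqmu}.

{\em Step 4: an inequality for $m$.} We show that for $t\ge L$ and $s=t/L$
\begin{equation}
\label{ineqm}
m(t)\le C_1\mu(s)+\tfrac14L^{-\de}\sup_{s\le r\le t}m(r)+CW(t),
\end{equation}
where $C_1$ depends only on $b$ and $\be_0$. The vertices of $B(s)$
contribute at most $\mu(s)$ to $m(t)$, so we only need to count the
others.

Let $b\le1$. A vertex $y\notin B(s)$ dominates the $q$-walk started at
time $s$ from $(+,0)$ if $y\notin M(s)$, and from $(-,s)$ if $y\in M(s)$.
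In the second case, this walk makes no flip up to time $t/2$ with
probability
\[
\Bigl(\frac{1+s}{1+t/2}\Bigr)^{\be_0}\le(4/L)^{\be_0}.
\]
In all other cases it is in the state $(+,0)$ at some time in $[s,t/2]$.
By Proposition \ref{onewalk} (iii), it then has opinion $-$ at time $t$
with probability at most $Ct^{-\de}$. So
$m(t)\le\mu(s)+(4/L)^{\be_0}m(s)+Ct^{-\de}$, which gives \eqref{ineqm}.

Let $b>1$, and let $y\in M(t)\setminus B(s)$. If $y$ has opinion $-$
throughout $[s,t]$, then $y\in M(s)$, and $\Pi_y$ has no point $(r,u,v)$
with $s<r\le t$, $u\le p(r)$ and $v\ge q$. Such vertices contribute at
most $(2/L)^{\be_0}m(s)$.

Otherwise $y$ flips to $-$ at some time $r\in(s,t]$, and $\Pi_y$ has no
point $(r',u,v)$ with $r<r'\le t$, $u\le p(r'-r)$ and $v\ge q$. Given the
history up to time $r$, the latter has probability at most
$w_{\be_0}(t-r)$. The total rate of flips to $-$ at time $r$ is
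\[
\sum_{x\in M(r)}\ \sum_{y\sim x,\ \si_y=+}\frac{p(A_y)}{\deg y}
\le2(p(a)+bq)|M(r)|+2b|B(s)| .
\]
Here we used that $\deg x\le2\deg y$, that $p\le b$, and that a vertex
outside $B(s)$ has at most a fraction $q$ of neighbours below $(+,a)$.
Since $\int_0^\infty w_{\be_0}=1/(\be_0-1)$, the choices made in Step 1
give \eqref{ineqm} with $C_1=1+2b/(\be_0-1)$.

{\em Step 5: conclusion.} Put $\|f\|=\sup_{t\ge0}f(t)/W(t)$. The norms of
$m$ and $\mu$ are finite, and on any fixed bounded interval $m,\mu\le CW$.
As $W(t/L)\le L^\de W(t)$, the inequalities \eqref{ineqmu} and
\eqref{ineqm} give
\[
\|\mu\|\le2^\de\kappa(\|\mu\|+\|m\|)+C,\qquad
\|m\|\le C_1L^\de\|\mu\|+\tfrac14\|m\|+C .
\]
Take $\la_0$ so small that $2^\de\kappa\le1/(4+4C_1L^\de)$. Then
$C_1L^\de\|\mu\|\le\frac13\|m\|+C$, and hence $\|m\|\le C$. \qed

\begin{remark}
The order $\log N$ in (A) cannot be lowered. Join cliques of size
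$d>\max(2,2b)$ into a connected $d$-regular graph by a perfect matching.
Each clique $S$ has $e(S)=1/d$ and $\sum_xe_x(S)=1$. By Theorem
\ref{freeze}, the cliques independently start with the opinion $-$ and
hold it with probability at least $c\,\theta^dd^{-C}$, and similarly for
$+$. So if $d\le c'\log N$ with $c'<1/\log(1/\theta)$, then $T=\infty$
with probability tending to one.
\end{remark}

Under (A) or (B) the expected fraction of discordant edges is at most
$4m(t)$, so \eqref{density} gives power law ordering in the sense of
\cite{FES}. Condition (A) covers complete graphs and, with high
probability, the graphs $G(N,d/N)$ with $d\ge C\log N$. If
$d/\log N\to\infty$, then $\de$ can be taken arbitrarily close to $b$, and
$\log T/\log N\to1/b$ in probability. Condition (B) covers random
$d$-regular graphs of large fixed degree, for which
$\la(G)\le2\sqrt{d-1}/d+o(1)$ with high probability \cite{Fr}. By Theorem
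\ref{ER}, Erd\H{o}s--R\'enyi graphs of the same mean degree do not order.
Our results leave open the speed of ordering from the unbiased start
$\theta=1/2$, and the question of ordering on $\mathbf{Z}^D$, on
preferential attachment graphs, and on random regular graphs of small
degree.

\begin{thebibliography}{99}

\bibitem{AFRS} O. Artime, J. Fern\'andez-Gracia, J. J. Ramasco, M. San
Miguel. Joint effect of ageing and multilayer structure prevents ordering
in the voter model. Sci. Rep. {\bf 7} (2017), 7166.

\bibitem{APT} O. Artime, A. F. Peralta, R. Toral, J. J. Ramasco, M. San
Miguel. Aging-induced continuous phase transition. Phys. Rev. E {\bf 98}
(2018), 032104.

\bibitem{BPGT} J. W. Baron, A. F. Peralta, T. Galla, R. Toral. Analytical
and numerical treatment of continuous ageing in the voter model. Entropy
{\bf 24} (2022), 1331.

\bibitem{Br} M. Brown. Bounds, inequalities, and monotonicity properties
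for some specialized renewal processes. Ann. Probab. {\bf 8} (1980),
227--240.

\bibitem{FES} J. Fern\'andez-Gracia, V. M. Egu\'{\i}luz, M. San Miguel.
Update rules and interevent time distributions: slow ordering versus no
ordering in the voter model. Phys. Rev. E {\bf 84} (2011), 015103.

\bibitem{FGS} L. R. Fontes, P. A. Gomes, R. Sanchis. Contact process under
heavy-tailed renewals on finite graphs. Bernoulli {\bf 27} (2021),
1745--1763.

\bibitem{Fr} J. Friedman. A proof of Alon's second eigenvalue conjecture
and related problems. Mem. Amer. Math. Soc. {\bf 195} (2008), no. 910.

\bibitem{Ha} O. H\"aggstr\"om. Zero-temperature dynamics for the
ferromagnetic Ising model on random graphs. Physica A {\bf 310} (2002),
275--284.

\bibitem{vdH} R. van der Hofstad. Random Graphs and Complex Networks,
Vol. 2. Cambridge University Press, 2024.

\bibitem{HL} R. Holley, T. M. Liggett. Ergodic theorems for weakly
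interacting infinite systems and the voter model. Ann. Probab. {\bf 3}
(1975), 643--663.

\bibitem{HD} R. Huo, R. Durrett. Latent voter model on locally tree-like
random graphs. Stochastic Process. Appl. {\bf 128} (2018), 1590--1614.

\bibitem{MW} E. W. Montroll, G. H. Weiss. Random walks on lattices II.
J. Math. Phys. {\bf 6} (1965), 167--181.

\bibitem{MS} E. F. Moore, C. E. Shannon. Reliable circuits using less
reliable relays. J. Franklin Inst. {\bf 262} (1956), 191--208.

\bibitem{Mo} S. Morris. Contagion. Rev. Econom. Stud. {\bf 67} (2000),
57--78.

\bibitem{MNT} E. Mossel, J. Neeman, O. Tamuz. Majority dynamics and
aggregation of information in social networks. Auton. Agents Multi-Agent
Syst. {\bf 28} (2014), 408--429.

\bibitem{PKT} A. F. Peralta, N. Khalil, R. Toral. Ordering dynamics in the
voter model with aging. Physica A {\bf 552} (2020), 122475.

\bibitem{SSV} R. L. Schilling, R. Song, Z. Vondra\v{c}ek. Bernstein
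Functions: Theory and Applications. 2nd ed., De Gruyter, 2012.

\bibitem{STS} H.-U. Stark, C. J. Tessone, F. Schweitzer. Decelerating
microdynamics can accelerate macrodynamics in the voter model. Phys. Rev.
Lett. {\bf 101} (2008), 018701.

\end{thebibliography}

\end{document}
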